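\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\title[No selection by vanishing diffusion]{Vanishing diffusion does not select a solution of the aggregation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $u_t-\e\Delta u=\nabla\cdot(u\nabla K*u)$ in $\R^d$ with $K(x)=|x|^k/k$. For every $d\ge1$ and every $k\in(0,1)$ we construct a nonnegative, compactly supported initial datum, smooth away from one point, whose solutions $u_\e(t)$ have no weak limit as $\e\searrow0$ at any sufficiently small time $t>0$. On the line the datum is H\"older continuous. In higher dimensions it belongs to $L^p$ for any prescribed $p<d/(d+k-2)$. Neither the threshold for $k$ nor the threshold for $p$ can be raised.
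\end{abstract}

\keywords{aggregation equation; small diffusivity; selection principle; nonuniqueness}
\maketitle

\section{Introduction}

\subsection{Aggregation--diffusion models}
A population whose members attract each other through a potential $K$ and also diffuse is described by
\begin{equation}\label{eq:main}
u_t-\e\Delta u=\nabla\cdot(u\nabla K*u),\qquad u(0)=u_0\ge0,\qquad x\in\R^d,\ t>0.
\end{equation}
If $K$ behaves like $|x|^k$ at the origin and $0<k<2$, any amount of diffusion prevents blowup \cite{KS,KKL}. Without diffusion one obtains the aggregation equation
\begin{equation}\label{eq:agg}
u_t=\nabla\cdot(u\nabla K*u),
\end{equation}
whose solutions become singular in finite time \cite{BCL}. It is natural to try to define the physically relevant solution of \eqref{eq:agg}, in the presence of singularities, as the limit of the solutions $u_\e$ of \eqref{eq:main}.

\subsection{Concentration of mass}
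The family $u_\e$ with a fixed datum was examined by Biler, Boritchev, Karch and Lauren\c cot \cite{BBKL} for $k=1$, and by Karch, Krawczyk and Lanar \cite{KKL} for all $k\in(0,2)$. For sufficiently concentrated radial data they showed that, on average in time, a fixed amount of mass gathers in a ball of radius $O(\e^{1/k})$. So every limit point of $u_\e$ develops an atom. The question whether $u_\e$ has a limit at all is not addressed there.

\subsection{Failure of selection in this work}
We show that for $0<k<1$ the limit need not exist. For one fixed datum, two sequences of diffusion coefficients lead to two solutions of \eqref{eq:agg} which differ at all small positive times. In dimension one the datum is continuous and compactly supported, so it lies in the class $L^1\cap L^\infty$ used in \cite{KKL}.

The datum is a row of small blobs with masses $m_0\gg m_1\gg\cdots$. Blob $n+1$ sits near the unstable point at which the attraction of blob $n$ balances the tidal force of the heavier blobs, like a collinear Lagrange point in celestial mechanics. The rate of this instability is about $(2-k)^{n+1}$. For $k<1$, a disturbance can therefore travel from $n=\infty$ to a finite index in finite time.

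Each blob is displaced so that, if left alone, it escapes from its predecessor. However, the recoil from the escape of blob $n+1$ throws blob $n$ onto blob $n-1$. Blob $n-1$ is then essentially left alone, and escapes. Thus escapes and captures alternate. Diffusion starts this chain at an index $N=N(\e)$, and the parity of $N$ is visible at all larger scales.

\subsection{Related work on the aggregation equation}
For $\lambda$-convex kernels, which among powers means $k\ge1$, equation \eqref{eq:agg} is well posed in measures \cite{CDFLS,CJLV}. Lagouti\`ere, Santambrogio and Tran Tien \cite{LST} proved convergence of $u_\e$, with rates, for such Lipschitz kernels. For $d\ge2$, local well-posedness holds in $L^p$ when $p>d/(d+k-2)$ \cite{BLR}. Below this exponent an atom may form instantly \cite{BLR,D1}. Bertozzi, Garnett and Laurent \cite{BGL} constructed radially decreasing measure solutions for $k<1$ and pointed to uniqueness in that range as an open problem. Similarity solutions made of rings with widely separated radii were found by Dong \cite{D2}, and our collinear equilibrium is related to them. We know of no earlier example in which $u_\e$ fails to converge.

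\subsection{Classification of small diffusion limits}
For $K=|x|^k/k$ and compactly supported data the picture is now as follows.
\begin{enumerate}
\item If $1\le k<2$, then $u_\e$ converges for all times.
\item If $0<k<1$, $d\ge2$ and $u_0\in L^p$ with $p>d/(d+k-2)$, then $u_\e$ converges for short times.
\item If $0<k<1$, convergence can fail immediately. This happens in $L^p$ for each $p<d/(d+k-2)$ when $d\ge2$, and in $C^\alpha$ for each $\alpha<1-k$ when $d=1$.
\end{enumerate}
The first two statements are standard, see Remark \ref{rem:sharp}. The third is proved here.

\subsection{Analogous phenomena in other models}
For linear transport by a prescribed rough velocity, the failure of selection by diffusion was shown in \cite{CCS,HT}. In our problem the velocity is generated by the solution, and only the datum can be chosen. The idea that errors cross infinitely many scales in finite time goes back to Lorenz \cite{Lo}. Alternation between even and odd scales appears in the lattice models of \cite{MR} and in the Navier--Stokes nonuniqueness construction of \cite{CP}. Our confinement of blobs is in the spirit of \cite{MP}.

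\section{Main results}

From now on
\[
0<k<1,\qquad a=2-k\in(1,2),\qquad \nabla K(x)=x|x|^{-a}.
\]
For a test function $\varphi$ put $G_\varphi(x,y)=(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)$. The weak form of \eqref{eq:main} is
\begin{equation}\label{weak}
\frac{d}{dt}\int\varphi u=\int(\varphi_t+\e\Delta\varphi)u-\frac12\iint\frac{G_\varphi(x,y)}{|x-y|^a}\,u(x)u(y).
\end{equation}
The last integrand is continuous and vanishes on the diagonal. A \emph{measure solution} of \eqref{eq:agg} is a narrowly continuous curve of finite nonnegative measures satisfying \eqref{weak} with $\e=0$ for all $\varphi\in C_c^2$.

\begin{thm}[No selection]\label{thm:main}
Let $d\ge1$, $k\in(0,1)$ and $\delta\in(0,1)$. There exist $t_*>0$, a point $x_*\in\R^d$ and a nonnegative, compactly supported $u_0\in L^1(\R^d)\cap C^\infty(\R^d\setminus\{x_*\})$ with
\begin{equation}\label{size}
u_0(x)+|x-x_*|\,|\nabla u_0(x)|\le C|x-x_*|^{2-k-d-\delta}
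\end{equation}
such that the following holds. Along two sequences $\e\searrow0$, the solutions $u_\e$ of \eqref{eq:main} converge narrowly, locally uniformly in time, to measure solutions $\mu$ and $\tilde\mu$ of \eqref{eq:agg} with datum $u_0$, and
\[
\mu(t)\ne\tilde\mu(t)\qquad\text{for every }t\in(0,t_*].
\]
In particular, $u_\e(t)$ has no limit in the sense of distributions for any such $t$.
\end{thm}

\begin{cor}\label{cor}
If $d=1$ and $0<\alpha<1-k$, the datum can be chosen in $C_c^\alpha(\R)$. If $d\ge2$ and $1\le p<d/(d+k-2)$, it can be chosen in $L^p(\R^d)$.
\end{cor}

\begin{rem}[Sharpness]\label{rem:sharp}
For $k\ge1$ the field $\nabla K$ is monotone. Driving the two McKean--Vlasov processes by one Brownian motion gives $W_2^2(u_\e(t),u_{\e'}(t))\le2dt(\sqrt\e-\sqrt{\e'})^2$, so $u_\e$ converges.

For $k<1$, $d\ge2$ and $p>d/(d-a)$ we have $\||\cdot|^{-a}*u\|_\infty\le C(\|u\|_1+\|u\|_p)$. Hence $\frac d{dt}\|u_\e\|_p\le C(1+\|u_\e\|_p)\|u_\e\|_p$, and for a short time every limit point is an $L^p$ solution with Lipschitz velocity. Such solutions are unique, by Gronwall's lemma for their flows and the bound $|\nabla K(x)-\nabla K(y)|\le C|x-y|(|x|^{-a}+|y|^{-a})$.
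\end{rem}

\begin{rem}
Our datum is not radial. By Remark \ref{rem:sharp} it has to be unbounded when $d\ge2$. We do not know whether selection can fail after the blowup of a smooth solution, and we do not treat $p=d/(d+k-2)$.
\end{rem}

\subsection*{Notation}
We write $x=(x_1,x')$, identify $X\in\R$ with $(X,0)$, and put $u(A)=\int_Au$. The letter $c$ denotes small positive numbers depending only on $k$. Four parameters are fixed in this order:
\begin{itemize}
\item $\kappa>0$, small compared with the finitely many numbers $c$ that occur;
\item $q>1$, close to $1$ depending on $k$ and $\delta$, with $q^{11}<a$;
\item an odd integer $N_*$, so large that $D=q^{N_*/2}$ is large compared with $1/\kappa$;
\item a large integer $L$.
\end{itemize}
Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, are independent of $L$, of time and of all indices. The symbol $o(\cdot)$ refers to $L\to\infty$ and is uniform in time and in all indices.

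\section{Well-posedness and the initial datum}

\subsection{Existence of solutions}
We have $\nabla K\in L^r+L^\infty$ for some $r>d$. Hence the usual fixed point argument gives, for each $\e>0$ and $0\le u_0\in L^1$, a unique global mild solution $u_\e\in C([0,\infty),L^1)$; see \cite{KS}, and \cite[Proposition 3.1]{KKL} for bounded data. It is nonnegative and keeps the symmetries of $u_0$. If $u_0$ has compact support, \eqref{weak} holds for test functions with Lipschitz gradient. We use nothing else about $u_\e$.

In particular, mass and barycentre are conserved, and $\frac d{dt}\int|x|^2u_\e\le2d\e\int u_0$. Note also that
\begin{equation}\label{Gbound}
|\nabla\varphi|\le A,\quad|\nabla^2\varphi|\le A/R\quad\Longrightarrow\quad|G_\varphi|\,|x-y|^{-a}\le2AR^{1-a}.
\end{equation}
So $(u_\e)_{\e\le1}$ is tight and equicontinuous on bounded time intervals, and its limit points as $\e\searrow0$ are measure solutions.

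\subsection{Masses and times}
For $n\ge0$ let
\[
\ell_n=Lq^{n/2},\qquad L_n=Lq^nD^{-\lfloor n/N_*\rfloor}.
\]
Then $\ell_n\le L_n\le D\ell_n$ and $L_{n+1}\le qL_n$. Factors $C^n$ and $\ell_n^C$ are $e^{o(\ell_n)}$. We call $N$ a \emph{break} if $N_*$ divides $N+1$. At a break, $\ell_N\le L_{N+1}=qL_N/D$. Since $N_*$ is odd, there are infinitely many breaks of each parity. Define
\[
m_0=1,\qquad m_{n+1}=e^{-L_n}m_n,\qquad M_n=\sum_{i\ge n}m_i,
\]
\[
T_n=\sum_{i\ge n}\frac{L_{i+1}+L_i/a+\kappa\ell_i}{a^{i+1}},\qquad Y_n(t)=e^{a^{n+1}(t-T_n)},\qquad s_n=Y_n(0).
\]
Thus
\begin{equation}\label{Yrec}
Y_n=Y_{n+1}^{1/a}\,e^{-L_{n+1}-L_n/a-\kappa\ell_n}.
\end{equation}
Blob $n+1$, if left alone, will escape at about time $T_n$.

\subsection{Point masses}
For $2\le j\le\infty$, place masses $m_0,\dots,m_{j-1},M_j$ at points $X_0<\dots<X_{j-1}<Z_j$. Let $Z_n$ be the barycentre of the masses of index at least $n$, and set
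\begin{equation}\label{gaps}
g_n=Z_{n+1}-X_n,\qquad\omega_n=m_ng_n^{-a},\qquad z_n=\log\frac{a\omega_{n-1}}{\omega_n}\quad(n\ge1).
\end{equation}
Suppose that the attraction per unit masses between $i$ and $l>i$ equals $f_{il}$. Write $\langle f_i\rangle_{n+1}$ for its mass-weighted mean over $l\ge n+1$. Then
\begin{equation}\label{gdot}
\dot g_n=-M_n\langle f_n\rangle_{n+1}+\sum_{i<n}m_i\big(f_{in}-\langle f_i\rangle_{n+1}\big).
\end{equation}
For point masses, $f_{il}$ is their distance to the power $1-a$. By homogeneity, \eqref{gdot} then defines functions $F_n^j$ such that
\begin{equation}\label{shape}
\dot z_n=a\Big(\frac{\dot g_n}{g_n}-\frac{\dot g_{n-1}}{g_{n-1}}\Big)=a\omega_n\big(e^{z_n}-1+F_n^j(z_1,\dots,z_{j-1})\big).
\end{equation}
The next two lemmas are proved in Appendix \ref{app}.

\begin{lem}\label{lem:F}
Let $(r_n)$ be any sequence with $r_{n+1}/r_n\asymp e^{-L_n/a}$. If $\sup|z_l|\le4$ and $1\le n<j$, then $|F_n^j|+|\partial_nF_n^j|\le e^{-cL_n}$ and
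\begin{align*}
|\partial_lF_n^j|&\le C^{n-l}\,\frac{r_{n-1}}{r_{l-1}}&&(l<n),\\
|\partial_lF_n^j|+|F_n^j-F_n^l|&\le C^{l-n}\,\frac{m_{l+1}r_l^2}{m_{n+1}r_n^2}&&(n<l<j).
\end{align*}
\end{lem}

Consequently $z\mapsto(\log(1-F_n^\infty(z)))_n$ is a contraction on the unit ball of bounded sequences. Its fixed point $\bar z$ is an equilibrium of \eqref{shape} with $j=\infty$, and $|\bar z_n|\le e^{-cL_n}$.

Choose points $X_n(0)$ with barycentre $0$, with $g_0=1$ and with $z_n=\bar z_n+s_n$. Denote the corresponding $g_n$ and $\omega_n$ by $r_n$ and $\sigma_n$. Then
\[
m_n=\sigma_nr_n^a,\qquad\sigma_n=(1+o(1))a^n,\qquad\frac{\sigma_{n+1}}{\sigma_n}=a+O(e^{-c\ell_n}),
\]
and $\frac12e^{-L_n/a}\le r_{n+1}/r_n\le e^{-L_n/a}$. Let $\varrho$ be a smooth radial probability density supported in the unit ball. Our datum is
\begin{equation}\label{datum}
u_0(x)=\sum_{n\ge0}\frac{m_n}{w_n^d}\,\varrho\Big(\frac{x-X_n(0)}{w_n}\Big),\qquad w_n=s_n^2r_n.
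\end{equation}
Both $u_0$ and $u_\e$ are even in $x'$.

\begin{lem}\label{lem:ar}
The following estimates hold.
\begin{enumerate}
\item[(i)] $e^{-L_n/c}\le s_n\le e^{-L_n/a}$ and $s_{n+1}\ge s_n^q$.
\item[(ii)] $s_l\,r_{n-1}/r_{l-1}\le s_n\,e^{-c(L_{l-1}+\dots+L_{n-2})}$ for $1\le l<n$.
\item[(iii)] If $N$ is a break, then $s_N\ge e^{-(1/a+\kappa/4)L_N}$, and $r_{N+1}^2\le e^{-cL_N}r_n^2s_n$ for all $n<N$.
\end{enumerate}
\end{lem}

\section{Confinement lemmas}\label{sec:conf}

Fix a break $N>L$ and let $u=u_\e$, where
\[
\e=\e_N=r_{N+1}^2e^{\kappa L_N}.
\]
We only consider $t\le1$. Put $\lambda(t)=\sqrt{\e(t+T_N)}$, $h=(\ell_N^2+1)\lambda$ and $\rho_i=w_i+2h$. Since $\e+h^2\le r_{N+1}^2e^{2\kappa L_N}$ and $a<2$, Lemma \ref{lem:ar} gives
\begin{equation}\label{visc}
\frac{\e+\rho_i^2}{r_i^2}\le e^{-cL_i}\frac{m_{i+1}}{m_i}\quad(i\le N),\qquad\frac{h^2}{r_n^2}\le e^{-c\ell_n}s_n\quad(n<N).
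\end{equation}

\subsection{Configurations}
Let $\zeta$ be smooth and radially nondecreasing, with $\zeta=|x|^2/2$ for $|x|\le1$ and $\zeta=1$ for $|x|\ge2$. Let $R_i=\ell_i^{-20}r_i$. The \emph{centre} $X_i(t)$ of blob $i$ is the point of the axis, continued from $X_i(0)$, that solves
\begin{equation}\label{centre}
\int(\partial_1\zeta)\Big(\frac{x-X_i}{R_i}\Big)u=0.
\end{equation}
By the implicit function theorem it is $C^1$ as long as nearly all the mass of $B(X_i,2R_i)$ lies in $B(X_i,R_i)$. Define $Z_n$ by $M_nZ_n=-\sum_{i<n}m_iX_i$, and $g_n,\omega_n,z_n$ by \eqref{gaps}. Define $y_n$ and $E_n$ by
\begin{equation}\label{yeq}
y_n=z_n-\bar z_n,\qquad\dot y_n=a\omega_n(e^{y_n}-1+E_n).
\end{equation}
Note that $y_n(0)=s_n$. We call level $n$ \emph{quiet} at time $t$ if
\[
|y_n|\le\ell_n^{-12}\quad\text{and}\quad|E_n|\le e^{-\kappa\ell_n}Y_n\quad\text{on }[0,t].
\]

At each time we enclose the solution in convex sets $\Omega_0,\dots,\Omega_j$. The \emph{order} $j\ge L$ equals $N+1$ initially, and it drops by one at times chosen in Section \ref{sec:proof}. The sets are the following.
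\begin{itemize}
\item For $i<j$, $\Omega_i$ is the ball $B(X_i,w_i+h)$.
\item If $j\le N$, then $\Omega_j$ is the tube $\{\operatorname{dist}(x,[X_j,\infty))\le\theta r_j\}$. Here $\theta\le1/10$ is a small constant depending on $d$ and $k$.
\item If $j=N+1$, then $\Omega_j$ is the ball $B(Z_{N+1},b(t)-b_0)$, where
\[
b_0=h(T_N),\qquad b(t)=2b_0\exp\big((1+\ell_N^{-6})\sigma_{N+1}t\big).
\]
\end{itemize}
The union $\Omega(t)$ contains the support of $u_0$ at $t=0$, and it grows whenever the order drops. Let $P_i$ be the $h$-neighbourhood of $\Omega_i$.

Take a nondecreasing $\phi\in C^2$ with $|\phi'|+|\phi''|\le C\phi$, equal to $\cosh$ on $[0,\ell_N^2]$ and constant beyond $\ell_N^2+1$. Put
\[
\Phi=\int\phi\Big(\frac{\operatorname{dist}(x,\Omega)}\lambda\Big)u,\qquad V=\int\zeta\Big(\frac{x-X_j}{R_j}\Big)u-\sum_{i<j}m_i\quad(j\le N).
\]
The proof is a continuity argument. Throughout this section we assume that the following bounds have held up to the current time.
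\begin{enumerate}
\item[(H1)] The levels $n\le j-2$ are quiet, and $a^j(t-T_{j-1})\le\kappa\ell_j$.
\item[(H2)] If $j\le N$, then $|y_{j-1}|\le7/2$ and $|Z_j-X_j|\le r_{j-1}/\ell_j$. If $j=N+1$, then $|y_N|\le\ell_N^{-13}$, $t\le T_N$ and $b\le\ell_N^{-7}r_N$.
\item[(H3)] $\Phi\le e^{\ell_N}$, and $V\le\ell_jm_{j+1}$ if $j\le N$.
\end{enumerate}
Lemmas \ref{lem:core} and \ref{lem:conf} improve (H3). The other two bounds are recovered in Section \ref{sec:proof}. We first record some direct consequences.

\smallskip\emph{Negligible terms.}
By (H3) and the second moment bound, the mass and first moment outside $\bigcup P_i$ are $O(e^{-c\ell_N^2})$. All our lengths, masses and amplitudes exceed $e^{-C\ell_N}$. By \eqref{Gbound}, terms involving that mass are far below every error we keep, and we omit them.

Let $v^{(i)}=-\nabla K*(u\sum_{l\ne i}1_{P_l})$. Test \eqref{weak} with a cutoff around $X_i$, and differentiate \eqref{centre}. For $i<j$ this shows that $P_i$ carries mass $m_i$, has barycentre $X_i$, and that $\dot X_i$ is the mean of $v^{(i)}$ over $P_i$. By the conservation laws, the same holds for $P_j$ with $M_j$ and $Z_j$.

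\smallskip\emph{Quiet levels.}
By (H1) and $q^{11}<a$ we have $t+a^{-j}\le\ell_j^{-20}$. Also $|\dot g_0|\le C$. If the levels up to $n\le j-1$ are quiet, then $\omega_n=(1+o(1))a^n$. So \eqref{yeq} gives $\dot y_n=(1+o(1))a^{n+1}y_n$ as long as $y_n\ge e^{-\kappa\ell_n/2}Y_n$. Since $a^{n+1}t\le C\ell_n$, it follows that
\begin{equation}\label{quiet}
y_n=Y_n\,e^{o(\ell_n)}.
\end{equation}
For $n\le j-2$, (H1) and \eqref{Yrec} give $Y_n\le e^{-c\ell_n}$, and hence $|z_n|+|\dot z_n|\le e^{-c\ell_n}$. Therefore
\begin{equation}\label{frozen}
g_n=(1+O(\ell_j^{-20}))r_n\quad(n\le j-2),\qquad g_{j-1}=(1+O(\ell_j^{-20}))r_{j-1}e^{y_{j-1}/a}.
\end{equation}

\smallskip\emph{The external field.}
Write $v=v^{(j)}$. For $x\in P_j$ and $y\in P_i$ with $i<j$, the vector $x-y$ makes an angle $o(1)$ with the axis. There $\partial_1^2K<0<\partial_1^3K$ and $\nabla_{x'}^2K>0$. Thus each blob contributes to $v_1$ a function which is even in $x'$, and increasing and concave along the axis. On $P_j$ we have
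\begin{equation}\label{field}
\nabla_{x'}v'\le0,\qquad x'\cdot v'\le0,\qquad|\nabla v|+r_{j-1}|\nabla^2v|\le C\sigma_j.
\end{equation}
At an axis point with $x_1-X_{j-1}\asymp r_{j-1}$, the blobs $i\le j-2$ contribute to $\partial_1v_1$ the amount
\[
(a-1)\sum_{i\le j-2}\omega_i\big(1+O(e^{-c\ell_i})\big)=a\omega_{j-2}+O(1).
\]
Adding blob $j-1$, we obtain at such points
\begin{equation}\label{strain}
\partial_1v_1=\big(1+O(\ell_j^{-20})\big)\,\sigma_{j-1}\Big[1+(a-1)\Big(\frac{r_{j-1}}{x_1-X_{j-1}}\Big)^a\Big].
\end{equation}

\subsection{The core of the tube}
We make no attempt to follow the collisions inside the tube. The next lemma is all we need. Write $\xi=x_1-X_j$, $R=R_j$ and $B=B(X_j,R)$. Note that $u(P_j\setminus B(X_j,R/2))\le8V$.

\begin{lem}\label{lem:core}
While the order is $j\le N$, we have $V\le Cm_{j+1}$ and
\begin{equation}\label{Xdot}
\dot X_j=v_1(X_j)+O\big(\ell_j^{20}\sigma_jr_j\,m_{j+1}/m_j\big).
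\end{equation}
If $\varphi(t,\xi)$ vanishes for $\xi\le r_j/4$ and $|\varphi_t|+|\varphi_\xi|+R|\varphi_{\xi\xi}|\le C$, then
\begin{equation}\label{flux}
\frac d{dt}\int\varphi u=\int_{P_j}(\varphi_t+\varphi_\xi U)u+O(e^{-cL_j}m_{j+1}r_j),
\end{equation}
where $U(x)=v_1(x)-v_1(X_j)-\int_B\partial_1K(x-y)u(y)\,dy$.
\end{lem}

\begin{proof}
Use \eqref{weak} with $\psi=\zeta((x-X_j)/R)$, and put $I=\int\nabla\psi\cdot(x-X_j)u\ge0$. By \eqref{centre}, the terms containing $\dot X_j$ and $v(X_j)$ vanish. So the external field contributes at most $C\sigma_jI$ to $\dot V$.

We bound from below the part of $\frac12\iint G_\psi|x-y|^{-a}uu$ coming from $P_j\times P_j$. There are three kinds of pairs.
\begin{itemize}
\item If $x,y\in B$, the integrand is at least $(2R)^{-a}R^{-2}|x-y|^2$. Moreover $|\int_B(x-X_j)u|\le CRV$ by \eqref{centre}.
\item If $x\notin B$ and $|y-X_j|\le R/2$, the integrand is at least
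\[
C^{-1}R^{-a}\nabla\psi(x)\cdot(x-X_j)-CR^{-a-1}|y-X_j|.
\]
\item The remaining pairs have total mass $O(V^2)$, and the integrand is $O(R^{-a})$.
\end{itemize}
The total is at least $R^{-a}(C^{-1}m_jI-CV\sqrt{m_jI}-CV^2)$. Since $m_jR^{-a}\ge\ell_j^{20}\sigma_j$, we get
\[
\dot V\le C\e m_jR^{-2}+CR^{-a}V^2\le e^{-cL_j}m_{j+1}
\]
by \eqref{visc} and (H3). When the order drops to $j$, blob $j$ still lies in $B(X_j,\rho_j)$, so $V\le Cm_{j+1}$ by \eqref{visc}. This bound therefore persists.

Next differentiate \eqref{centre}, that is, test with $\eta=R^2\partial_1\psi$. This function equals $\xi$ on $B$ and vanishes outside $B(X_j,2R)$. We have $\int\partial_1\eta\,u=m_j+O(m_{j+1})$. By \eqref{field} and Taylor's formula, $\int\nabla\eta\cdot(v-v(X_j))u=O(\sigma_jRV)$. Since $G_\eta=0$ on $B\times B$, the self-interaction is $O(m_jVR^{1-a})$. The diffusion term is $O(\e V/R)$. This proves \eqref{Xdot}.

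In \eqref{flux}, the heavier blobs and the mass in $B$ produce $U$. The remaining pairs and the error in \eqref{Xdot} give $O(\ell_j^{20}\sigma_jr_jm_{j+1}^2/m_j)$. Diffusion gives $O(\e m_{j+1}/R)$.
\end{proof}

Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Define
\[
J=\int\xi\,\chi(\xi/r_j)\,u,\qquad\cS_n=\int_{P_j}\min\Big(\frac{|x-Z_j|^2}{r_n},|x-Z_j|\Big)u\quad(n<j).
\]
The first quantity is used only for $j\le N$. In that case, splitting the tube at $\xi=r_j/2$ and using Lemma \ref{lem:core} gives
\begin{equation}\label{J}
M_j(Z_j-X_j)=J+O(m_{j+1}r_j),\qquad\cS_n\le C\big(J+m_{j+1}r_j^2/r_n\big).
\end{equation}

\subsection{Confinement}

\begin{lem}[Confinement lemma]\label{lem:conf}
We have $\Phi\le CT_N^{-C}=e^{o(\ell_N)}$.
\end{lem}

\begin{proof}
Let $\varphi=\phi(\operatorname{dist}(x,\Omega)/\lambda)$. The sets $\Omega_i$ are convex and more than $3h$ apart, so $\lambda|\nabla\varphi|+\lambda^2|\nabla^2\varphi|\le C\varphi$. Diffusion therefore contributes at most $C\Phi/(t+T_N)$ to $\dot\Phi$.

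Consider a pair $x,y$ which does not lie in two different sets $P_i$, with $x$ at least as far from $\Omega$ as $y$. Convexity of the distance gives $\nabla\varphi(x)\cdot(x-y)\ge0$. Treating $|x-y|\le\lambda$ and $|x-y|>\lambda$ separately, we find that the negative part of $G_\varphi$ satisfies
\[
G_\varphi^-\,|x-y|^{-a}\le C\lambda^{-a}\varphi(y).
\]
Moreover, $G_\varphi\ge0$ by convexity of $\varphi$ unless $\operatorname{dist}(x,\Omega)>\ell_N^2\lambda$. So these negative parts contribute at most $C\lambda^{-a}e^{-\ell_N^2}\Phi^2$, which is negligible. It remains to show, for each $i$, that
\begin{equation}\label{barrier}
\int_{P_i}(\varphi_t+\nabla\varphi\cdot v^{(i)})u\le\frac12\iint_{P_i\times P_i}\frac{G_\varphi^+}{|x-y|^a}\,uu.
\end{equation}
The growth of $h$ and $\lambda$ only lowers $\varphi_t$.

\emph{A blob, $i<j$.} The left side is at most $C\sigma_i\rho_i\int_{P_i}|\nabla\varphi|u$. The right side is at least
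\[
\frac{(2\rho_i)^{-a}}2\iint_{P_i\times P_i}G_\varphi\,uu=(2\rho_i)^{-a}m_i\int_{P_i}\nabla\varphi\cdot(x-X_i)u.
\]
This is larger, because $|x-X_i|\ge\rho_i/2$ where $\nabla\varphi\ne0$, and $\rho_i=o(r_i)$.

\emph{The tube.} On the right we keep only the pairs with one point in $B$. Where $\xi\ge0$, the left integrand is nonpositive since $x'\cdot v'\le0$. On the cap $\xi<0$, \eqref{field} and \eqref{Xdot} give $|v-\dot X_j|\le C_1\theta\sigma_jr_j$ with $C_1=C_1(d,k)$. There the mass in $B$ pulls inwards with speed at least $\frac14\theta^{1-a}\sigma_jr_j$. This is larger if $\theta$ is small.

\emph{The last ball, $j=N+1$.} By \eqref{field}, \eqref{strain} and (H2), the outward component of $v-\dot Z_{N+1}$ on $P_j$ is at most $(1+C\ell_N^{-7})\sigma_{N+1}b\le\dot b$. So the left side of \eqref{barrier} is nonpositive.

Hence $\dot\Phi\le C\Phi/(t+T_N)$. Finally, $\Phi(0)=M_0$, and $\Phi$ does not increase when the order drops.
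\end{proof}

\subsection{Motion of the centres}
For $j\le N$ put
\[
\beta=\frac{m_{j+1}r_j}{m_jr_{j-1}}.
\]
We also need the variables \eqref{gaps} computed with the mass $M_j$ placed at $X_j$ instead of $Z_j$. We mark them with a hat, and write $\hat y,\hat E$ for the quantities \eqref{yeq} at level $j-1$.

\begin{lem}\label{lem:E}
Let $1\le n<j$. With the convention $|y_j|=1$,
\begin{equation}\label{E}
|E_n|\le e^{-c\ell_n}(Y_n+|y_n|)+C\frac{h^2}{r_n^2}+\frac1{m_{n+1}r_n}\Big(C\cS_n+\sum_{l=n+1}^jC^{l-n}\frac{m_{l+1}r_l^2}{r_n}|y_l|\Big).
\end{equation}
If $j\le N$, then moreover
\begin{align}
E_{j-1}&\le e^{-c\ell_j}\Big(Y_{j-1}+|y_{j-1}|+\beta+\frac J{m_jr_{j-1}}\Big),\label{Eone}\\
|\hat E|&\le e^{-c\ell_j}\Big(Y_{j-1}+|\hat y|+\frac J{m_jr_{j-1}}\Big)+C\ell_j^{20}\beta.\label{Ehat}
\end{align}
\end{lem}

\begin{proof}
The gaps obey \eqref{gdot}, where $f_{il}$ is the mean of $\partial_1K(x-y)$ over $x\in P_l$ and $y\in P_i$. We pass to point masses in two steps.

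First replace $x$ by the barycentre of $P_l$. By Taylor's formula, $f_{il}$ changes by $O(r_i^{-a-1}\rho_l^2)$ if $l<j$, and by $O(r_i^{-a}\cS_i/M_j)$ if $l=j$.

Then replace $y$ by $X_i$. For $i\le n-2$, the contribution of blob $i$ to $\dot g_n/g_n-\dot g_{n-1}/g_{n-1}$ is a difference of two averaged difference quotients, taken within distance $Cr_{n-1}$ of each other. Its second derivatives in $y$ are thus $O(m_ir_i^{-a-3}r_{n-1})$. For $i=n-1,n$ they are $O(m_ir_i^{-a-2})$.

Together, the two steps change $E_n$ by at most
\[
C\sum_{i\le n}\frac{\rho_i^2}{r_i^2}\min\Big(1,\frac{r_{n-1}}{r_i}\Big)+C\frac{\rho_{n+1}^2}{r_n^2}+C\frac{\cS_n}{m_{n+1}r_n}.
\]
In the first two terms, $h$ contributes $Ch^2/r_n^2$. The radii $w_i$ contribute $e^{-c\ell_n}s_n$. This follows from Lemma \ref{lem:ar} and \eqref{Yrec}, since $w_i^2/r_i^2=s_i^4\le s_{i+1}^2$ and $w_{n+1}^2/r_n^2\le e^{-2L_n/a-L_{n+1}}s_{n+1}$.

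For point masses, \eqref{shape} and the definition of $\bar z$ give
\[
E_n=(e^{\bar z_n}-1)(e^{y_n}-1)+F_n^j(z)-F_n^\infty(\bar z).
\]
Apply Lemma \ref{lem:F}. The levels $l<n$ are quiet and $Y_l/Y_n\le s_l/s_n$. By \eqref{quiet} and Lemma \ref{lem:ar}(ii), they contribute at most $e^{-c\ell_n}Y_n$. This proves \eqref{E}.

For \eqref{Eone}, note that the numbers $f_{ij}$ enter $\dot g_{j-1}$ with a minus sign. Projecting $P_j$ onto the axis changes them by $O(r_i^{-a-1}m_{j+1}r_j^2/M_j)$. After that, replacing $x_1$ by $Z_j$ can only decrease them, by Jensen's inequality. So the upper bound for $E_{j-1}$ does not involve $\cS_{j-1}$. It involves only the term $C\cS_{j-2}/(m_{j-1}r_{j-2})$, which comes from $\dot g_{j-2}$. Now use \eqref{J} and \eqref{visc}.

For \eqref{Ehat}, repeat the comparison with the last mass at $X_j$. The error in \eqref{Xdot} contributes $C\ell_j^{20}\beta$. Moving the mass of $P_j$ to $X_j$ changes $\dot X_i$, $i<j$, by $O(r_i^{-a}(J+m_{j+1}r_j))$. For $l\le j-2$ we have $|\hat z_l-z_l|\le C(J+m_{j+1}r_j)/(m_{l+1}r_l)$. These last two errors contribute at most $e^{-c\ell_j}(\beta+J/(m_jr_{j-1}))$.
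\end{proof}

The size of the disturbance that level $n$ tolerates is measured by
\begin{equation}\label{W}
W_n=m_{n+1}r_nY_n\asymp e^{-\kappa\ell_n}m_{n+2}r_{n+1}Y_{n+1}^{1/a}.
\end{equation}

\begin{lem}\label{lem:quiet}
Let $p\in\{j-2,j-1\}$ and $p<N$. Suppose that the levels $n\le p$ are quiet and that, with $|y_j|=1$,
\begin{equation}\label{budget}
\cS_p+\sum_{l=p+1}^j\frac{m_{l+1}r_l^2}{r_p}|y_l|\le e^{-10\kappa\ell_p}W_p.
\end{equation}
Then $|E_n|\le e^{-2\kappa\ell_n}Y_n$ for $n\le p$. Hence these levels stay quiet while \eqref{budget} holds and $y_p<\ell_p^{-12}$.
\end{lem}

\begin{proof}
By \eqref{W}, $W_{n+1}/W_n\asymp e^{\kappa\ell_n}Y_{n+1}^{1-1/a}$. This is at most $e^{-c\ell_n}$ if $n+1<p$, and at most $e^{2\kappa\ell_p}$ if $n+1=p$. So $C^{l-n}W_l\le e^{3\kappa\ell_l}W_n$ for $n\le l\le p$.

In \eqref{E}, the term $\cS_n\le\cS_p$ and the terms with $l>p$ therefore contribute at most $Ce^{-7\kappa\ell_p}Y_n$. By \eqref{quiet}, a term with $n<l\le p$ contributes at most $(r_l/r_n)e^{4\kappa\ell_l}Y_n\le e^{-c\ell_l}Y_n$. The remaining terms are handled by \eqref{visc} and \eqref{quiet}.
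\end{proof}

\section{Proof of the main results}\label{sec:proof}

We say that there is an \emph{escape at level $j$} at time $t_j$ if the following conditions hold.
\begin{itemize}
\item (H1)--(H3) hold on $[0,t_j]$, and the order at $t_j$ is $j+1$.
\item The levels $n\le j-1$ are quiet at $t_j$, and $|y_j(t_j)|\le1$.
\item $-\kappa L_j\le a^{j+1}(t_j-T_j)\le\kappa\ell_j/4$.
\item At $t_j$, the set $\{x_1\ge X_j+(1+\ell_j^{-13})r_j\}$ carries mass at least $\ell_j^{-6}m_{j+1}$.
\end{itemize}

\begin{lem}[Diffusion starts the chain]\label{lem:ign}
There is an escape at level $N$.
\end{lem}

\begin{proof}
Write $\ell=\ell_N$, $\sigma=\sigma_{N+1}$ and $m=M_{N+1}$. Define $t_N$ by $b(t_N)=\ell^{-7}r_N$. Then $a^{N+1}t_N=(1/a-\kappa/2)L_N+o(\ell)$. By Lemma \ref{lem:ar}(i) and (iii),
\[
-\kappa L_N\le a^{N+1}(t_N-T_N)\le-\kappa L_N/3.
\]

On $[0,t_N]$ the order is $N+1$. For $p=N-1$, the left side of \eqref{budget} is at most $Cm_{N+1}r_Ne^{-L_N/(aq)}$. By \eqref{W}, $W_{N-1}\ge m_{N+1}r_Ne^{-L_N/a^2-2\kappa L_N}$. Since $q^2<a$, \eqref{budget} holds and the levels $n\le N-1$ stay quiet.

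By \eqref{E}, $|\dot y_N|\le(1+o(1))\sigma(|y_N|+Y_N+Cb^2/r_N^2)$. The function $b^2$ grows at rate at least $2\sigma$, so
\[
|y_N|\le Y_Ne^{o(\ell)}+Cb^2/r_N^2\le C\ell^{-14}.
\]
This recovers (H1) and (H2) up to $t_N$.

Let $A=\int_{P_{N+1}}(x_1-Z_{N+1})^2u$. Use \eqref{weak} with a cutoff, together with \eqref{field} and \eqref{strain}. The self-interaction is at most $Cm^2b^{2-a}$, and $mb^{-a}\le\sigma e^{-\kappa L_N/3}$. Hence
\[
\dot A\ge2\e m+2\sigma A-C\ell^{-7}\sigma mb^2.
\]
We have $b^2\le C\ell^5(\e/\sigma)e^{2\sigma t}$ and $\sigma t_N\asymp\ell$. Integration gives
\[
A(t_N)\ge\frac{\e m}{2\sigma}e^{2\sigma t_N}\ge C^{-1}\ell^{-5}mb(t_N)^2.
\]
On $P_{N+1}$ the function $x_1-Z_{N+1}$ has mean zero and is bounded by $b$. So its positive part has mean at least $C^{-1}\ell^{-5}b$. It follows that mass at least $C^{-1}\ell^{-5}m$ lies beyond $Z_{N+1}+C^{-1}\ell^{-12}r_N$. Since $Z_{N+1}-X_N=(1+O(\ell^{-14}))r_N$ by \eqref{frozen}, the lemma follows.
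\end{proof}

\begin{lem}[An escape forces a capture]\label{lem:inv}
Let $L<j\le N$, and suppose that there is an escape at level $j$. Then there are times $t_j<t_j'<t_{j-2}$ with
\begin{equation}\label{times}
\begin{split}
a^j(t_j'-T_{j-1})&=a^j(t_j-T_j)-\kappa\ell_{j-1}+o(\ell_j),\\
a^{j-1}(t_{j-2}-T_{j-2})&=o(\ell_j),
\end{split}
\end{equation}
such that there is an escape at level $j-2$ at time $t_{j-2}$. Moreover:
\begin{enumerate}
\item[(a)] on $[t_j,t_j']$, $u(\{x_1\ge X_j+r_j\})\ge\ell_j^{-7}m_{j+1}$;
\item[(b)] on $[t_j',t_{j-2}]$, $u(\{x_1\ge X_{j-1}+\frac12r_{j-1}\})\le e^{-c\ell_j}m_j$;
\item[(c)] on $[t_j',t_{j-2}]$, $u(\{x_1\ge X_{j-2}+\frac9{10}r_{j-2}\})\ge\frac12m_{j-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\ell=\ell_j$ and $\tau=a^j(t-t_j)$, and keep $\beta=m_{j+1}r_j/(m_jr_{j-1})$ throughout. By \eqref{Yrec}, \eqref{W} and the bounds on $t_j$,
\begin{equation}\label{compare}
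Y_{j-1}\le\beta e^{\tau-\kappa\ell/2},\qquad W_{j-2}\ge e^{-5\kappa L_j}m_jr_{j-1}(\beta e^\tau)^{1/a}.
\end{equation}
At time $t_j$ we lower the order to $j$. Since $M_j(Z_j-X_j)=M_{j+1}g_j$ at that time, \eqref{J} gives $J(t_j)\le Cm_{j+1}r_j$.

\smallskip\emph{Step 1: recoil.}
Let $\tau\le\tau_1=126\log\ell$. By \eqref{flux} and \eqref{field}, $\dot J\le C\sigma_j(J+m_{j+1}r_j)$, so $J\le\ell^Cm_{j+1}r_j$. Level $j-1$ is quiet at $t_j$, so $0<y_{j-1}(t_j)\le\beta e^{-\kappa\ell/3}$. Now \eqref{E} and the one-sided bound \eqref{Eone} give
\begin{equation}\label{step1}
-\ell^C\beta\le y_{j-1}\le\beta.
\end{equation}
Thus $X_j-X_{j-1}=(1+O(\ell^{-20}))r_{j-1}$. For $\xi\ge r_j$, the attraction of the mass in $B$ is at most $M_j(r_j-R)^{1-a}$. With \eqref{strain} this yields
\[
U\ge\sigma_j(\xi-r_j)-C\ell^{-20}\sigma_j\xi\qquad\text{for }r_j\le\xi\le2\ell^{50}r_j.
\]

Put $\xi_0(t)=r_j(1+\ell^{-13}e^{\min(\tau,\tau_1)/2})$. Then $U\ge\dot\xi_0$ for $\xi_0-R\le\xi\le\xi_0$. Applying \eqref{flux} to $\varphi=R\chi(1+(\xi-\xi_0)/R)$, we get
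\begin{equation}\label{out}
u(\{\xi\ge\xi_0-R\})\ge\ell^{-7}m_{j+1}.
\end{equation}
For $\tau>\tau_1$ the point $\xi_0$ is at rest, and $U\ge0$ near it by \eqref{strain}. So \eqref{out} holds as long as the order is $j$, which will give (a).

At $\tau_1$, \eqref{out} implies $J\ge\ell^{43}m_{j+1}r_j$. By \eqref{J}, the centre $X_j$ then lies at least $\ell^{42}\beta r_{j-1}$ to the left of $Z_j$. In view of \eqref{step1},
\[
-\ell^C\beta\le\hat y(\tau_1)\le-\ell^{40}\beta.
\]

\smallskip\emph{Step 2: fall.}
For $\tau\ge\tau_1$ assume, as part of the continuity argument, that $\hat y<0$ and $|\hat E|\le|\hat y|/\ell$. Since $a\hat\omega_{j-1}=(1+o(1))a^je^{-\hat y}$, equation \eqref{yeq} becomes $\frac d{d\tau}\log(1-e^{\hat y})=1+o(1)$. Hence $\hat y$ decreases, and
\begin{equation}\label{fall}
|\hat y|=\beta e^{\tau+o(\ell)},\qquad\int|\hat y|\,d\tau\le C.
\end{equation}

By \eqref{strain} and concavity, we have two bounds for $\xi\ge r_j/4$:
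\[
U\le(1+o(1)+C|\hat y|)\,a^j\xi,\qquad U\le(1+o(1))\,a^{j-1}\xi+Ca^jr_{j-1}.
\]
In the second one, the contribution of blob $j-1$ is estimated by the size of its whole field. Inserting the first bound into \eqref{flux} gives
\begin{equation}\label{fast}
J\le m_{j+1}r_j\,e^{\tau+o(\ell)}.
\end{equation}
Then \eqref{Ehat}, \eqref{compare} and \eqref{fall} give $|\hat E|\le C\ell^{-20}|\hat y|$. This improves our assumption.

Once $e^\tau\ge r_{j-1}/r_j$ we use the second bound instead. The mass outside $B$ is $O(m_{j+1})$, so
\[
\frac{dJ}{d\tau}\le\Big(\frac1a+o(1)\Big)J+Cm_{j+1}r_{j-1}.
\]
Together with \eqref{fast}, this shows for all $\tau\ge0$ that
\begin{equation}\label{slow}
J+m_{j+1}r_j\le m_{j+1}r_{j-1}\Big(\frac{e^\tau r_j}{r_{j-1}}\Big)^{1/a}e^{o(\ell)}\le e^{-cL_j}m_jr_{j-1}(\beta e^\tau)^{1/a}.
\end{equation}
The gain in the last step is the factor $(m_{j+1}/m_j)^{1-1/a}$.

Let $t_j'$ be the first time at which $X_j-X_{j-1}=r_{j-1}/5$. We check that (H1) and (H2) persist on $[t_j,t_j']$. On this interval $\beta e^\tau\le e^{o(\ell)}$ by \eqref{fall}, so $t<T_{j-1}$ by \eqref{compare}. By \eqref{J} and \eqref{slow}, $|Z_j-X_j|\le e^{-c\ell}r_{j-1}$, and so $|y_{j-1}|\le a\log5+o(1)<7/2$. By \eqref{step1}, \eqref{fall} and \eqref{fast} we also have $|y_{j-1}|\le\beta e^{\tau+o(\ell)}$. Since $r_{j-1}/r_{j-2}\le e^{-cL_j}$, the bounds \eqref{J}, \eqref{slow} and \eqref{compare} now give \eqref{budget} with $p=j-2$.

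So the levels $n\le j-2$ stay quiet, and $t_j'$ is reached. At that time $\beta e^\tau=e^{o(\ell)}$. This is the first line of \eqref{times}.

\smallskip\emph{Step 3: capture.}
At $t_j'$ we lower the order to $j-1$. From now on $\xi$, $U$ and $J$ refer to the centre $X_{j-1}$, and we write $r=r_{j-1}$. At $t_j'$, the set $\{\xi\ge r/4\}$ is at distance $r/20$ from $X_j$. So it carries mass $O(m_{j+1})$, and the new $J$ is at most $C$ times the old one.

While level $j-2$ is quiet, \eqref{strain} and concavity give $v_1(x)-v_1(X_{j-1})\le(1+o(1))\sigma_{j-1}\xi$ for $\xi\ge r/4$. For $r/4\le\xi\le r/2$, the core attracts with speed at least
\[
(1-o(1))\,m_{j-1}\xi\,(3r/5)^{-a}\ge\tfrac32\sigma_{j-1}\xi.
\]
Thus $U\le0$ on the support of $\chi'(\xi/r)$. Applying \eqref{flux} to $r\chi(\xi/r)$ gives (b). Applying it to $\xi\chi(\xi/r)$ gives
\[
\dot J\le(1+o(1))a^{j-1}J+e^{-cL_j}m_jr.
\]
Hence the bound $J\le e^{-cL_j}m_jr(\beta e^\tau)^{1/a}$ persists. Since now $\beta e^\tau\ge e^{-o(\ell)}$, \eqref{compare} yields
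\[
J+m_jr^2/r_{j-2}\le e^{-cL_j}W_{j-2}.
\]
By \eqref{J}, this implies \eqref{budget} with $p=j-2$. It also implies $|Z_{j-1}-X_{j-1}|\le e^{-c\ell}r_{j-2}$, which gives (H2) and (c).

Consequently the levels $n\le j-2$ stay quiet until the first time $t_{j-2}$ at which $y_{j-2}=\ell_{j-2}^{-12}$. By \eqref{quiet}, this time satisfies the second line of \eqref{times}. In particular, it lies within the range allowed by (H1). At that time \eqref{frozen} places $B(X_{j-1},R_{j-1})$ to the right of $X_{j-2}+(1+\ell_{j-2}^{-13})r_{j-2}$. This ball carries mass at least $m_{j-1}/2$, so there is an escape at level $j-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the datum \eqref{datum} and $x_*=\lim X_n(0)$. On the support of blob $n$ we have $|x-x_*|\asymp r_n$. Moreover,
\[
\log\frac1{r_n}\ge\frac1a\sum_{i<n}L_i\ge\frac{L_n}a\sum_{i=1}^nq^{-i}.
\]
By Lemma \ref{lem:ar}(i), for large $n$ both $a^n$ and $1/s_n$ are at most $r_n^{-(q-1)/c}$. Since $m_n\le2a^nr_n^a$, the bound \eqref{size} holds if $q$ is close enough to $1$.

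For every break $N>L$, Lemmas \ref{lem:ign} and \ref{lem:inv} show that $u_{\e_N}$ has escapes at all levels $j$ with $L<j\le N$ and $j\equiv N\pmod2$. Also $\e_N\to0$. Choose a sequence of even breaks and a sequence of odd breaks along which $u_{\e_N}$ converges, to $\mu$ and $\tilde\mu$ respectively. By a diagonal argument we may assume that each $t_j'$ converges, along the sequence of the same parity as $j$, to a number $\bar t_j$.

Fix $j\ge L+2$, and let $N$ be large in both sequences. By \eqref{times},
\[
t_{j+1}'<t_j'<t_{j-1}'<t_{j-2},
\]
although these times refer to two different solutions. Compare the two solutions at a time $t\in[t_j',t_{j-1}']$. Let $Q$ be the quantile function defined by $u(\{x_1>Q(m)\})=m$, and take
\[
m\in(m_{j-1}/3,\,m_{j-1}/2),\qquad m'\in(\ell_j^{-9}m_j,\,\ell_j^{-8}m_j).
\]
For both solutions, $Q(m)$ lies within $R_{j-1}$ of their own centre $X_{j-1}$. If $N\equiv j$, then Lemma \ref{lem:inv}(b) gives
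\[
Q(m')-Q(m)\le\tfrac35r_{j-1}.
\]
If $N\not\equiv j$, then part (c) at level $j+1$ and part (a) at level $j-1$ give
\[
Q(m')-Q(m)\ge\tfrac45r_{j-1}.
\]
Narrow convergence implies almost everywhere convergence of quantile functions, and our convergence is uniform in time. Hence $\mu(t)\ne\tilde\mu(t)$ for $t\in[\bar t_j,\bar t_{j-1}]$. Since $\bar t_j\to0$, these intervals cover $(0,t_*]$ with $t_*=\bar t_{L+1}>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $d=1$, take $\delta=1-k-\alpha$. Then \eqref{size} gives $u_0\le C|x-x_*|^\alpha$ and $|u_0'|\le C|x-x_*|^{\alpha-1}$, so $u_0\in C^\alpha$. If $d\ge2$, take $\delta$ so small that $(d+k-2+\delta)p<d$.
\end{proof}

\appendix
\section{Estimates for the point masses}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:F}]
By homogeneity let $g_0=1$, so that $g_n=(m_na^{-n})^{1/a}e^{(z_1+\dots+z_n)/a}$. Allow complex $z_l$ with $|z_l|\le5$. Then $|g_{n+1}/g_n|\asymp e^{-L_n/a}$ and $|\omega_{n+1}/\omega_n|\asymp1$. Each mass of index greater than $i$ is located at $X_i+g_i+O(|g_{i+1}|)$. So all terms of \eqref{gdot} are holomorphic, and Taylor's formula gives
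\[
\frac{\dot g_n}{g_n}=-\omega_n\big(1+O(e^{-L_n/a})\big)+(a-1)\sum_{i<n}\frac{m_i}{(X_n-X_i)^a}\Big(1+O\Big(\frac{|g_n|}{|g_i|}\Big)\Big).
\]
Subtract the same formula for $n-1$ and divide by $\omega_n$.

The masses $n-1$ and $n$ produce $a\omega_{n-1}/\omega_n-1=e^{z_n}-1$, plus an error $O(e^{-cL_n})$ depending only on $z_n,z_{n+1},\dots$. For a mass $i\le n-2$ the leading terms cancel. What remains is bounded by $C^{n-i}r_{n-1}/r_i$ and depends only on $z_{i+1},z_{i+2},\dots$. This bounds $F_n^j$. Cauchy's estimate then bounds $\partial_lF_n^j$ for $l\le n$, because for $l<n$ only the masses $i\le l-1$ contribute.

For $l>n$, the function $F_n^l$ is obtained by moving all masses of index at least $l$ to their barycentre. Their second moment about that point is $O(m_{l+1}|g_l|^2)$. Taylor's formula in \eqref{gdot} gives
\[
|F_n^j-F_n^l|\le C\frac{m_{l+1}|g_l|^2}{m_{n+1}|g_n|^2}.
\]
Since $F_n^l$ does not depend on $z_l$, Cauchy's estimate yields the bound for $\partial_lF_n^j$.
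\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ar}]
Put
\[
S_n=\log\frac1{s_n}=\sum_{i\ge0}a^{-i}\Big(L_{n+i+1}+\frac{L_{n+i}}a+\kappa\ell_{n+i}\Big).
\]
The sequences $L_n$ and $\ell_n$ grow by a factor at most $q<\sqrt a$ per step. Hence $L_n/a\le S_n\le L_n/c$ and $S_{n+1}\le qS_n$, which is (i).

It follows that $S_n-S_l\le\frac{q(q-1)}c(L_{l-1}+\dots+L_{n-2})$. On the other hand, $\log(r_{l-1}/r_{n-1})\ge\frac1a(L_{l-1}+\dots+L_{n-2})$. This gives (ii) for $q$ close to $1$.

Let $N$ be a break and $n\le N$. The terms of $S_n$ which contain some $\ell_i$, or some $L_i$ with $i>N$, add up to at most $L_N/(cD)$. For $n=N$ this proves the first claim of (iii). For $n<N$ it gives
\[
S_n\le\frac{L_n}a+(1+a^{-2})L_{n+1}+\frac{1+a^{-2}}a\sum_{i=n+2}^NL_i+\frac{L_N}{cD}.
\]
Since $\log(r_n^2/r_{N+1}^2)\ge\frac2a\sum_{i=n}^NL_i$, we obtain
\[
\log\frac{r_n^2s_n}{r_{N+1}^2}\ge\frac{L_n}a-\Big(1-\frac1a\Big)^2L_{n+1}+\frac{1-a^{-2}}a\sum_{i=n+2}^NL_i-\frac{L_N}{cD}.
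\]
We have $L_n\ge L_{n+1}/q$ and $1/(aq)>\frac13>\frac14>(1-1/a)^2$. So the right side is at least $cL_N$ when $D$ is large.
\end{proof}

\end{document}
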